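# A Short Proof of Supremum-norm Contraction for Bayesian CART

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castillo and Ročková proved that the dyadic Bayesian CART posterior contracts in the supremum norm at the adaptive rate $(\log^2 n/n)^{\alpha/(2\alpha+1)}$, both for independent wavelet coefficients and for the correlated $g$-prior. We give a short, self-contained proof that treats the two priors together. Jensen's inequality bounds the posterior by a multiple of a simpler measure, under which the active coefficients are the observations plus independent noise and each split carries a scalar weight. One identity for these weights rules out both deep trees and missed signal. The argument also gives their adaptive confidence bands, and it shows that the split probabilities need not decay with depth.

## 1. Introduction

Bayesian CART [5, 6] fits a regression function by a random histogram whose cells are the leaves of a random tree. Its posterior rates in $L^2$-type distances can be derived from general testing theory [11]. Confidence bands require the supremum norm, for which a direct study of the posterior is needed. This was carried out by Hoffmann, Rousseau and Schmidt-Hieber [8] for spike-and-slab priors, and by Castillo and Ročková [3] for trees. The subject of this paper is the master theorem of the latter work, [3, Theorem 1].

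The proof in [3] shows that posterior trees are not too deep, that they miss no large coefficient, and that the coefficients they retain are accurate. Each statement is proved twice: first for independent wavelet coefficients, and then for the $g$-prior, which corresponds to independent histogram heights. The second pass uses a block decomposition of the prior precision matrix, rank-one updates of determinants and inverses, and Varah's bound for diagonally dominant matrices. Later work builds on this scheme. Ročková and Rousseau [10] obtain spatial adaptation for independent coefficients, by localizing the pruning step and invoking the missed-signal lemma of [3]. Castillo and Randrianarisoa [2] treat density estimation, and Kim and Ročková [9] prove consistency of tree selection for step functions.

Our main simplification is to *discard the exponential factor of the Gaussian prior density before doing anything else*. This costs only a factor that is bounded in probability, and it removes all dependence between coefficients. The covariance matrix then enters only through its determinant, which is a product over leaves. The Gaussian posterior means, covariances and marginal likelihoods are never computed. What remains is one identity between tree probabilities, two Gaussian moments and a geometric sum.

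Several ingredients have precedents. The three properties listed above, and the comparison of a tree with a pruned or extended copy, come from [3]. Pruning at a fixed node is used in [10]. The product form of tree posteriors is familiar from [12, 2]. Normal mixtures obtained by flattening a prior appear in [4], as asymptotic approximations to the posterior. We use such a mixture as an upper bound, valid before anything is known about contraction. Bounding a model probability by a fractional power of a weight ratio is a known device, see for example [1]. The final passage from coefficients to the loss is classical in wavelet thresholding [7].

We work in the white noise model $dX(t)=f_0(t)\,dt+n^{-1/2}dW(t)$ on $[0,1]$. A *node* is a pair $v=(l,k)$ with $l\ge0$ and $0\le k<2^l$. It has level $|v|=l$, interval $I_v=(k2^{-l},(k+1)2^{-l}]$ and Haar function $\psi_v$, which equals $2^{l/2}$ on the left half of $I_v$, $-2^{l/2}$ on the right half and $0$ elsewhere. An extra index $o$, of level $-1$, carries $\psi_o=1$. In this basis the model reads
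$$
X_v=\beta^0_v+Z_v/\sqrt n,\qquad \beta_v^0=\langle f_0,\psi_v\rangle,\qquad Z_v\overset{iid}{\sim}\mathcal N(0,1).
$$

Section 2 defines the priors, Section 3 states the results, and Section 4 comments on them. Section 5 contains the complete proof of the master theorem. The additional results are proved in the Appendix.

*Notation.* We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_\infty$ for the supremum norm on $(0,1]$. The letters $c,C$ denote positive constants that may change from line to line and depend neither on $n$ nor on $f_0$. The relation $x\asymp y$ means $cy\le x\le Cy$.

## 2. Trees and Wavelets

### 2.1. Priors on trees

Let $L=\lfloor\log_2n\rfloor$, let $V$ be the set of nodes of level less than $L$, and put $V'=V\cup\{o\}$. Thus $|V'|=2^L\le n$. The children of $(l,k)$ are $(l+1,2k)$ and $(l+1,2k+1)$.

We identify a full binary tree with its set of *internal* nodes. A *tree* is therefore a set $T\subset V$ that contains the root $(0,0)$ and the parent of each of its other elements. Its set of *leaves* $\partial T$ consists of the nodes outside $T$ whose parent is in $T$. With $T'=T\cup\{o\}$ we have $|T'|=|\partial T|$.

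The Galton–Watson prior splits a node of level $l$ with probability $p_l$, so that
$$
\Pi_{\mathbb T}(T)=\prod_{v\in T}p_{|v|}\prod_{u\in\partial T}(1-p_{|u|}).
$$
As in [3], we take $p_l=\Gamma^{-l}$ for $0\le l<L$ and $p_L=0$. The root is always split, since $p_0=1$.

### 2.2. Tree-shaped priors on $f$

Given $T$, the prior $\Pi$ draws $\beta_T=(\beta_v)_{v\in T'}\sim\mathcal N(0,\Sigma_T)$, sets all other coefficients to zero, and returns $f_{T,\beta}=\sum_{v\in T'}\beta_v\psi_v$. This function is a histogram on the cells $I_u$, $u\in\partial T$. Let $A_T$ be the matrix that maps $\beta_T$ to the heights of the histogram. The two covariances of [3] are
$$
\Sigma_T=I\quad\text{(independent prior)},\qquad \Sigma_T=n(A_T^\top A_T)^{-1}\quad\text{($g$-prior)}.\tag{1}
$$

The families $(\psi_v)_{v\in T'}$ and $(2^{|u|/2}\mathbf 1_{I_u})_{u\in\partial T}$ are orthonormal bases of the same space of histograms. Hence $A_T=\operatorname{diag}(2^{|u|/2})\,O_T$ with $O_T$ orthogonal, and the $g$-prior covariance has eigenvalues $n2^{-|u|}\ge1$, $u\in\partial T$. Put $s_l=1$ for the independent prior and $s_l=n2^{-l}$ for the $g$-prior. In both cases,
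$$
\lambda_{\min}(\Sigma_T)\ge1,\qquad \det\Sigma_T=\prod_{u\in\partial T}s_{|u|}.\tag{2}
$$
Nothing else about $\Sigma_T$ will be used.

## 3. Inference with Dyadic Bayesian CART

### 3.1. Posterior supremum-norm convergence

Let $\mathcal H(\alpha,M)$ be the set of continuous $f_0$ on $[0,1]$ such that $|\beta^0_o|\le M$ and $|\beta_v^0|\le M2^{-|v|(\alpha+1/2)}$ for every node $v$. For a histogram $f$ with coefficients $\beta$, set
$$
\ell_\infty(f,f_0)=|\beta_o-\beta^0_o|+\sum_{l\ge0}2^{l/2}\max_{|v|=l}|\beta_v-\beta_v^0|.
$$
Haar functions of the same level have disjoint supports, so $\|f-f_0\|_\infty\le\ell_\infty(f,f_0)$.

**Theorem 1.** *Let $\Gamma>4$, let $\Sigma_T$ be either covariance in (1), and let $\alpha\in(0,1]$ and $M>0$. Put*
$$
\varepsilon_n=\Big(\frac{\log^2n}{n}\Big)^{\frac{\alpha}{2\alpha+1}}.
$$
*There is a constant $C=C(\Gamma,\alpha,M)$ such that, for all large $n$,*
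$$
\sup_{f_0\in\mathcal H(\alpha,M)}E_{f_0}\Pi\big[\ell_\infty(f_{T,\beta},f_0)>C\varepsilon_n\,\big|\,X\big]\le Cn^{-1/16}.
$$
*The same holds for the loss $\|f_{T,\beta}-f_0\|_\infty$.*

This contains [3, Theorem 1], which assumes $\Gamma>2e^3$, uses the radius $M_n\varepsilon_n$ with $M_n\to\infty$, and asserts convergence to zero.

**Extension 1.** Theorem 1 remains true if $p_l=\Gamma^{-l}$ is replaced by any split probabilities such that, for fixed $b_0,\kappa>0$ and all large $n$,
$$
p_l\ge n^{-b_0}\quad(0\le l<L),\qquad p_l\le1-\kappa\quad(1\le l<L).
$$
The constant then depends on $b_0$ and $\kappa$. This covers every $\Gamma>1$, including the value $1.01$ used in the simulations of [3]. It also covers the original choice $p_l=a(1+l)^{-\gamma}$ of [5], with $a\in(0,1)$ and $\gamma\ge0$. The proof is in Appendix A.1.

### 3.2. Adaptive confidence bands for $f_0$

The band of [3] can be analyzed with the same lemmas. Write $K_jf_0=\sum_{-1\le|v|<j}\beta_v^0\psi_v$. Fix $\eta>0$ and an integer $j_0\ge1$. The *self-similar* class $\mathcal H_{SS}(\alpha,M,\eta)$ consists of those $f_0\in\mathcal H(\alpha,M)$ for which
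$$
\|f_0-K_jf_0\|_\infty\ge\eta2^{-j\alpha}\qquad\text{for all } j\ge j_0.
$$
Let $T^*=\{v\in V:\Pi[v\in T\mid X]\ge1/2\}$ be the median tree. Define
$$
\hat f=X_o+\sum_{v\in T^*}X_v\psi_v,\qquad \sigma_n=r_n\sqrt{\frac{\log n}{n}}\,\Big\|\sum_{v\in T^*}|\psi_v|\Big\|_\infty,
$$
and $\mathcal C_n=\{f:\|f-\hat f\|_\infty\le\sigma_n\}$.

**Theorem 2** ([3, Theorem 3]). *Take a prior as in Theorem 1, let $0<\alpha_1\le\alpha_2\le1$, and let $r_n/\sqrt{\log n}\to\infty$. Uniformly over $\alpha\in[\alpha_1,\alpha_2]$ and $f_0\in\mathcal H_{SS}(\alpha,M,\eta)$,*
$$
P_{f_0}(f_0\in\mathcal C_n)\to1,\qquad \Pi[\mathcal C_n\mid X]=1+o_{P_{f_0}}(1),
$$
*and the diameter of $\mathcal C_n$ is $O_{P_{f_0}}\big(r_n(\log n/n)^{\alpha/(2\alpha+1)}\big)$.*

The proof is in Appendix A.2.

## 4. Discussion

In the proof below, each split pays a price that is polynomial in $n$, and this accounts for both the rate and Extension 1. A tree may need of order $\log n$ splits to reach an isolated coefficient. Detection is therefore guaranteed once $n(\beta_v^0)^2$ exceeds a multiple of $\log^2n$, which produces the logarithm in $\varepsilon_n$. In the other direction, the normalization of the Gaussian prior already charges a factor of order $n^{-1/2}$ or smaller for each split. This suffices to stop the tree, whether or not $p_l$ decays.

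The lower bounds, Bernstein–von Mises theorems and non-dyadic results of [3] are separate statements, and we do not reprove them.

## 5. Proof of Theorem 1

Section 5.1 replaces the posterior by a simpler measure $Q$. Section 5.2 shows that $Q$ selects the right nodes, and Section 5.3 bounds the loss. Throughout, $n$ is large, $f_0\in\mathcal H(\alpha,M)$ and
$$
m_l=M2^{-l(\alpha+1/2)}.
$$
Thus $|\beta_v^0|\le m_{|v|}$ for every index $v$, including $o$, and $\|f_0\|_{L^2}\le C$. We use the Gaussian integral
$$
E_{f_0}e^{\theta nX_v^2}=(1-2\theta)^{-1/2}\exp\Big\{\frac{\theta n(\beta_v^0)^2}{1-2\theta}\Big\},\qquad\theta<\tfrac12.\tag{3}
$$

### 5.1. Removing the Prior Density

Let $X_T=(X_v)_{v\in T'}$ and let $\varphi_T$ be the density of $\mathcal N(X_T,I/n)$. The likelihood is proportional to $\exp\{n\|X_T\|^2/2-n\|\beta_T-X_T\|^2/2\}$. So the posterior density of $(T,\beta_T)$ is proportional to $W(T)\,\varphi_T(\beta_T)\,e^{-h}$, where
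$$
W(T)=\frac{\Pi_{\mathbb T}(T)\,e^{n\|X_T\|^2/2}}{\sqrt{\det(n\Sigma_T)}},\qquad h=\tfrac12\,\beta_T^\top\Sigma_T^{-1}\beta_T.
$$
Let $Q$ be the probability measure obtained by dropping $e^{-h}$. Under $Q$, the tree is drawn with probability proportional to $W(T)$, and
$$
\beta_v=X_v+\xi_v/\sqrt n\qquad(v\in T'),\tag{4}
$$
where $(\xi_v)_{v\in V'}$ are independent standard normal variables, independent of $(X,T)$. Write $\mathbb P$ for the joint law of $(X,T,\xi)$ when $X\sim P_{f_0}$.

**Lemma 1.** *For every measurable set $B$ of pairs $(T,\beta)$, we have $E_{f_0}\Pi[B\mid X]\le C\,\mathbb P(B)^{1/2}$.*

*Proof.* Put $S=\sum_{v\in V'}X_v^2$. By (2), $0\le h\le\|\beta_T\|^2/2$. By (4) and $|V'|\le n$, it follows that $\int h\,dQ\le(S+1)/2$. Jensen's inequality in the denominator gives
$$
\Pi[B\mid X]=\frac{\int_Be^{-h}\,dQ}{\int e^{-h}\,dQ}\le e^{(S+1)/2}\,Q(B).
$$
By independence and (3) with $\theta=1/n$, for $n\ge4$,
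$$
E_{f_0}e^S\le(1-2/n)^{-n/2}\,e^{2\|f_0\|_{L^2}^2}\le C.
$$
Now apply the Cauchy–Schwarz inequality, with $E_{f_0}Q(B)^2\le E_{f_0}Q(B)=\mathbb P(B)$. ∎

### 5.2. Deep Trees and Missed Signal

By (2), $W(T)$ is a product with a factor $e^{nX_o^2/2}$, a factor $p_{|v|}e^{nX_v^2/2}$ for each $v\in T$, and a factor $(1-p_{|u|})/\sqrt{ns_{|u|}}$ for each leaf $u$. Splitting a leaf $v$ of level $l$, where $1\le l<L$, therefore multiplies $W$ by
$$
w_v=a_l\,e^{nX_v^2/2},\qquad a_l=\frac{p_l}{\sqrt n}\cdot\frac{(1-p_{l+1})^2}{1-p_l}\cdot\frac{\sqrt{s_l}}{s_{l+1}}.
$$
The middle fraction lies between two positive constants. The last one equals $1$ or $2\sqrt{2^l/n}$, so it lies in $[n^{-1/2},2]$. Since $p_l\ge n^{-\log_2\Gamma}$, we obtain, with $b=2+\log_2\Gamma$,
$$
n^{-b}\le a_l\le Cp_l\,n^{-1/2}.\tag{5}
$$

Fix $u\in V$ other than the root. A *branch at $u$* is a set $R\subset V$ that consists of $u$ and some of its descendants, and contains the parent of each of its elements other than $u$. Put $w(R)=\prod_{v\in R}w_v$. Let $T_u$ denote the set of elements of $T$ that equal $u$ or descend from it.

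The map $T\mapsto T\cup R$ is a bijection from $\{T:u\in\partial T\}$ onto $\{T:T_u=R\}$, and it multiplies $W$ by $w(R)$. Hence
$$
Q(T_u=R)=w(R)\,Q(u\in\partial T).
$$
Both probabilities are at most $1$, and $\min(1,x)\le\sqrt x$. So
$$
Q(T_u=R)\le w(R)^{1/2},\qquad Q(u\in\partial T)\le w(R)^{-1}.\tag{6}
$$

Define two thresholds,
$$
\delta=\frac12\sqrt{\frac{\log n}{n}},\qquad t=3\sqrt b\,\frac{\log n}{\sqrt n}>\delta,
$$
and let $D$ be the smallest integer with $m_D\le\delta$. Then $2^D\asymp(n/\log n)^{1/(2\alpha+1)}$, so $1\le D\le L$. Call a pair $(T,\beta)$, with $\beta_v=0$ outside $T'$, *good* if

- (i) $|v|<D$ for all $v\in T$;
- (ii) $|\beta_v^0|\le t$ for all $v\notin T'$;
- (iii) $|\beta_v-\beta_v^0|\le6\delta$ for all $v\in T'$.

**Lemma 2.** $\mathbb P\big((T,\beta)\text{ is not good}\big)\le Cn^{-1/8}$.

*Proof.* (i) If $D\le|v|<L$, then $|\beta_v^0|\le\delta$. By (3) with $\theta=1/4$ and by (5),
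$$
E_{f_0}w_v^{1/2}\le\sqrt{2a_{|v|}}\;e^{n\delta^2/2}\le C\sqrt{p_{|v|}}\;n^{-1/8}.\tag{7}
$$
When (i) fails, a deepest node $v$ of $T$ has $|v|\ge D$ and $T_v=\{v\}$. By (6) and (7), this has probability at most
$$
\sum_{D\le|v|<L}E_{f_0}w_v^{1/2}\le Cn^{-1/8}\sum_{l\ge0}\big(2/\sqrt\Gamma\big)^l\le Cn^{-1/8}.
$$

(ii) Let $v$ be a node with $|\beta_v^0|>t$. Then $|v|<D\le L$, so there are at most $n$ such nodes. If $v\notin T$, then some node $u$ on the path from the root to $v$ is a leaf of $T$, and there are at most $L$ candidates for $u$. The path $R$ from $u$ to $v$ is a branch at $u$, and (5) gives $w(R)\ge n^{-bL}e^{nX_v^2/2}$. By (6), and (3) with $\theta=-1/2$,
$$
\mathbb P(v\notin T)\le L\,n^{bL}\,e^{-nt^2/4}\le L\exp\Big\{\Big(\frac32-\frac94\Big)b\log^2n\Big\}\le n^{-2},
$$
where we used $L\le\frac32\log n$. Hence (ii) fails with probability at most $1/n$.

(iii) By (4), $\sqrt n(\beta_v-\beta_v^0)=Z_v+\xi_v$ for $v\in T'$. The variables $Z_v+\xi_v$, $v\in V'$, are $\mathcal N(0,2)$. The probability that one of them exceeds $6\delta\sqrt n=3\sqrt{\log n}$ in absolute value is at most $2n\cdot n^{-9/4}$. ∎

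### 5.3. From Coefficients to the Supremum Norm

**Lemma 3.** *Every good pair satisfies $\ell_\infty(f_{T,\beta},f_0)\le C\varepsilon_n$.*

*Proof.* We claim that, for every index $v$,
$$
|\beta_v-\beta_v^0|\le6\min(t,m_{|v|}).\tag{8}
$$
For $v\in T'$, this follows from (iii), because $t>\delta$ and, by (i), $m_{|v|}>\delta$. For $v\notin T'$, the left side is $|\beta_v^0|$, which is at most $m_{|v|}$ and, by (ii), at most $t$.

Let $j$ be the real number with $m_j=t$, so that $t2^{j/2}=M2^{-j\alpha}$. Summing (8) over levels gives
$$
\ell_\infty(f_{T,\beta},f_0)\le C\sum_{l\le j}t2^{l/2}+C\sum_{l>j}M2^{-l\alpha}\le CM2^{-j\alpha}=CM\Big(\frac tM\Big)^{\frac{2\alpha}{2\alpha+1}}\le C\varepsilon_n.\qquad∎
$$

By Lemmas 1 and 2, the expected posterior mass of the pairs that are not good is at most $Cn^{-1/16}$, uniformly over $\mathcal H(\alpha,M)$. Together with Lemma 3, this proves Theorem 1. ∎

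## Appendix: Remaining proofs for Section 3

### A.1. Proof of Extension 1

Lemma 1 does not involve the split probabilities, and (5) holds with $b=b_0+2$. If $p_0<1$, we also admit the empty tree, whose only leaf is the root. Then (2) holds for that tree, (6) holds for the root, and the lower bound in (5) holds for $l=0$. Parts (ii) and (iii) of Lemma 2 are therefore unchanged.

Replace (i) by the condition that $|v|<D+8$ for all $v\in T$. If this fails, then $|T_u|\ge9$ for one of the at most $n$ nodes $u$ of level $D$. There are at most $4^q$ branches at $u$ with $q$ nodes. Indeed, a branch is determined by recording, for each of its nodes in breadth-first order, which of the two children are present. By (7) and the independence of the $X_v$, each such branch has $E_{f_0}w(R)^{1/2}\le(Cn^{-1/8})^q$. By (6), the failure probability is at most
$$
n\sum_{q\ge9}\big(4Cn^{-1/8}\big)^q\le C'n^{-1/8}.
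$$
Finally, $|v|<D+8$ implies $m_{|v|}>2^{-8(\alpha+1/2)}\delta$. So (8), and with it Lemma 3, holds with a larger constant. ∎

### A.2. Proof of Theorem 2

All constants in Section 5, and the threshold for $n$, can be chosen uniformly in $\alpha\in[\alpha_1,\alpha_2]$. By Lemmas 1 and 2, Markov's inequality and the Gaussian tail bound, the following event has probability tending to one uniformly: the good pairs have posterior mass greater than $1/2$, and $\max_{v\in V'}|Z_v|\le3\sqrt{\log n}$. We work on this event.

A node of level at least $D$ has posterior inclusion probability less than $1/2$. A node with $|\beta_v^0|>t$ has inclusion probability greater than $1/2$. Thus $T^*$, with the coefficients of $\hat f$, satisfies (i)–(iii), and Lemma 3 gives
$$
\ell_\infty(\hat f,f_0)\le C\varepsilon_n.\tag{9}
$$

The set $T^*$ contains the root. Let $d-1$ be the largest level of its nodes. Then
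$$
2^{(d-1)/2}\le\Big\|\sum_{v\in T^*}|\psi_v|\Big\|_\infty\le\sum_{l=0}^{d-1}2^{l/2},\qquad\text{so}\qquad \sigma_n\asymp r_n\sqrt{\frac{2^d\log n}{n}}.
$$
Since $d\le D$, the diameter $2\sigma_n$ is at most $Cr_n(\log n/n)^{\alpha/(2\alpha+1)}$.

For a lower bound on $\sigma_n$, take $j=\max(d,j_0)$. The coefficients of $\hat f$ vanish at all levels $l\ge j$. Hence self-similarity and (9) give
$$
\eta2^{-j\alpha}\le\|f_0-K_jf_0\|_\infty\le\ell_\infty(\hat f,f_0)\le C\varepsilon_n.
$$
For large $n$ this forces $j>j_0$, so $j=d$ and
$$
2^{d/2}\ge c\,\varepsilon_n^{-1/(2\alpha)}=c\,\varepsilon_n\frac{\sqrt n}{\log n}.
$$
Therefore $\sigma_n/\varepsilon_n\ge c\,r_n/\sqrt{\log n}\to\infty$. By (9), for any fixed $C$ and all large $n$, the band $\mathcal C_n$ contains the ball $\{f:\|f-f_0\|_\infty\le C\varepsilon_n\}$. This proves coverage, and Theorem 1 gives credibility. ∎
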